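\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={(\roman*)},ref={(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\rot}{\mathsf{R}}
\newcommand{\refl}{\underline{\mathsf{R}}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ee}{\mathbf{e}}
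\newcommand{\nn}{\mathbf{n}}
\newcommand{\Mmin}{\mathbf{M}}
\newcommand{\mr}{\mathring}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\bin}{\beta_{in}}
\newcommand{\ain}{\alpha_{in}}
\newcommand{\bex}{\beta_{ex}}
\newcommand{\aex}{\alpha_{ex}}

\begin{document}

\title[Free boundary minimal surfaces via harmonic maps]{Free boundary minimal surfaces close to the boundary\\ of the three-ball via harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kapouleas and Zou: the balanced stack of two flat discs and $k-1$ catenoidal annuli inscribed in the unit sphere is the limit, as $m\to\infty$, of embedded free boundary minimal surfaces of genus zero with $km$ boundary components.
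We write down harmonic maps of a perforated sphere and apply the implicit function theorem at $1/m=0$.
Apart from finitely many equations the linearized problem is diagonal in Fourier series, and conformality follows by counting the zeros of the Hopf differential.
The original theorem requires $k$ to be large, while this proof works for every $k\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Brief discussion of the results}

Kapouleas and Zou \cite{KZ} proved that the unit ball $\B^3$ contains embedded free boundary minimal surfaces (FBMS) of genus zero which stay as close as one wishes to $\Sph^2=\partial\B^3$.
Their surfaces desingularize a configuration $\Wcal_k$ of two flat discs and $k-1$ coaxial catenoidal annuli, which meet in pairs along $k$ parallel circles of $\Sph^2$ and make equal angles with $\Sph^2$ there.
Their proof, to our knowledge the only one so far, follows the gluing method of \cite{K}.
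It estimates the mean curvature of a family of approximate solutions, inverts the Jacobi operator in weighted spaces modulo an extended substitute kernel, and ends with Schauder's fixed point theorem.
The proof in this article uses neither the Jacobi operator nor any a priori estimate, and no result of \cite{KZ} or \cite{K}.
It has four steps.

In the first step we find $\Wcal_k$ as the trajectory of a billiard.
The Jacobian matrix of the billiard map has positive entries, and this gives uniqueness and nondegeneracy (Proposition \ref{P:chain}).
Two monotone quantities show that $\Wcal_k$ tends to $\Sph^2$ (Proposition \ref{P:large}).

In the second step we remove $k$ rings of $m$ holes from the Riemann sphere and write down a family of exactly harmonic maps of what remains (Definition \ref{D:X}).
We impose the free boundary condition, and we impose conformality at only $2k-1$ points.
By symmetry the Hopf differential then has more zeros than its degree allows, so it vanishes (Lemma \ref{L:hopf}).

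In the third step we solve these equations.
They extend smoothly to $\tau:=1/m=0$.
There the sphere is replaced by its tangent planes, and the free boundary condition becomes one Dirichlet and two Neumann conditions for harmonic functions on the unit disc.
These are solved by half of a Scherk surface, and the implicit function theorem applies (Proposition \ref{P:lin}).

In the last step we read the geometry of the solutions from their formula.
Initial surfaces appear only here, as a way of describing the result.

\begin{theorem}[Theorem \ref{T:main}]
For each $k\ge2$ and each $m$ sufficiently large depending on $k$, the ball $\B^3$ contains a smooth, compact, embedded, two-sided FBMS $\Mmin_{k,m}$ of genus zero, invariant under $\Grp=D_{2m}\times\Z_2$.
It has $km$ boundary components, $m$ of them near each circle of $\Wcal_k$.
In the metric $g_A$ it is a small graph over a smooth initial surface made of half Scherk surfaces, catenoidal annuli and discs.
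As $m\to\infty$ it tends to $\Wcal_k$ in Hausdorff distance, as a varifold, and smoothly on compact subsets of the open ball.
As $k\to\infty$, $\Wcal_k$ tends to $\Sph^2$ in Hausdorff distance and as a varifold.
\end{theorem}

We also recover the weighted estimate of \cite{KZ} for the graph, over the initial surfaces defined there (Lemma \ref{L:KZ}).
The case $k=2$ is the critical drum, for which Chen and Osting \cite{CO} report that they know of no desingularization.

The configurations, their construction by shooting and monotonicity, and the half Scherk model are due to \cite{KZ}.
Our Lemma \ref{L:billiard}\ref{i:pos} is an infinitesimal form of their monotonicity, with a different proof.
The auxiliary metric comes from \cite{KW}.
Finding minimal surfaces as harmonic maps of domains with variable moduli goes back to Douglas and Courant \cite{C}, and Lemma \ref{L:hopf} is a variant of Hopf's argument as used by Nitsche \cite{N}.
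The closest recent work of this kind is that of Platt, Schulz and Wood \cite{PSW}, who solve for a harmonic map and a circle domain near a numerical approximation.
Applying the implicit function theorem at a degenerate limit is Traizet's method \cite{T}.
Heller, Heller and Traizet \cite{HHT} use it at a Scherk surface, in a weighted Wiener algebra and with the reciprocal of the order of symmetry as parameter, to study Lawson's surfaces.

We mention also that stacks of catenoids and discs arise from an eigenvalue problem in \cite{KN}, and that \cite{CO} describes them in the conformal coordinates we use and observes numerically the convergence of FBMS to them.
Many FBMS of genus zero with prismatic symmetry are obtained in \cite{KKMS} by eigenvalue optimization.
We do not know of an identification of their limits as $m\to\infty$ by that method.

\subsection*{General notation and conventions}

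We write $\R^3=\CC\times\R$ with points $(Z,y)$, and set
\[
\rot_\theta(Z,y):=(e^{i\theta}Z,y),\qquad J(Z,y):=(iZ,0),\qquad \overline{(Z,y)}:=(\bar Z,y),\qquad \refl(Z,y):=(Z,-y).
\]
The group $\Grp=D_{2m}\times\Z_2$ is generated by $\rot_{2\pi/m}$ and the last two maps.
The meridian plane $\R^2=\R\times\R\subset\R^3$ has points $(r,y)$ and unit normal $\ee:=(i,0)$.
In it we set $(r,y)^\perp:=(-y,r)$ and $\pp(\beta):=(\sin\beta,-\cos\beta)$, and we call $\beta$ the polar angle of the positive multiples of $\pp(\beta)$.

The auxiliary metric $g_A$ is the Euclidean metric divided by $|Z|^2+y^2$.
It makes $\R^3\setminus\{0\}$ a product $\Sph^2\times\R$, and near $\Sph^2$ it is the product metric of \cite{KZ}.

We fix $\lambda\in(0,1)$.
Constants may depend on $k$, on $\lambda$ and on the number of derivatives being estimated, but not on $m$.

\section{The Initial Configurations}

\subsection*{The billiard map}

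For a curve $\gamma=(r,y)$ in $\R^2$, the map $t+i\theta\mapsto\rot_\theta\gamma(t)$ is harmonic exactly when
\begin{equation}\label{E:ode}
r''=r,\qquad y''=0 .
\end{equation}
Then $|\gamma'|^2-r^2$ is constant, and the map is conformal exactly when this constant is zero.
Suppose that it is, and that $r>0$ and $y'\ge0$.
The image then lies on a catenoid if $y'>0$ and on a horizontal plane if $y'=0$, and $(|\gamma|^2)''=4r^2>0$.
Write $\gamma=e^\ell\pp(\beta)$ and $\gamma'=r(\cos\vartheta,\sin\vartheta)$ with $\beta\in(0,\pi)$ and $\vartheta\in[0,\pi]$, and let $\psi:=\beta-\vartheta$.
Then
\begin{equation}\label{E:polar}
\ell'=\sin\beta\sin\psi,\qquad \beta'=\sin\beta\cos\psi,\qquad \vartheta'=-\sin\vartheta ,
\end{equation}
and so, where $|\psi|<\pi/2$,
\begin{equation}\label{E:D}
\frac{d\ell}{d\beta}=\tan\psi,\qquad \frac{d\psi}{d\beta}=D:=2-\cot\beta\tan\psi\ge1 .
\end{equation}

\begin{definition}[The billiard map]
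Given $\bin,\ain>0$ with $\bin+\ain<\pi$, consider the catenary which starts at $\pp(\bin)$ with $\psi=-\ain$.
It enters the unit disc, and by the strict convexity of $|\gamma|^2$ it leaves transversally, at a point $\pp(\bex)$ with $\psi=\aex$.
This defines a smooth map $T(\bin,\ain):=(\bex,\aex)$.
\end{definition}

\begin{lemma}[Properties of $T$]\label{L:billiard}
The following hold.
\begin{enumerate}
\item\label{i:ineq} $0<\aex<\bex$ and $\bin<\bex<\bin+2\ain$.
\item\label{i:pos} If $\ain,\aex<\pi/2$, then $\psi$ increases along the arc, and all four entries of the Jacobian matrix of $T$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
At the exit $\ell'>0$ and $\vartheta>0$, which gives $0<\aex<\bex$.
Since $y$ increases, $\bin<\bex$.
The chord of the arc has direction angle $(\bin+\bex)/2$, and this is less than $\bin+\ain$ because $\vartheta$ decreases.
This proves (i).

By \eqref{E:polar}, $\psi'>0$ wherever $|\psi|\le\pi/2$.
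Under the assumption of (ii), $\psi$ therefore increases from $-\ain$ to $\aex$, and we use it as the parameter: $\beta_\psi=1/D$ and $\ell_\psi=\tan\psi/D$.
Take a nonzero variation with $\delta\bin,\delta\ain\ge0$, and let dots denote variations at fixed $\psi$.
At $\psi=-\ain$ we have $\dot\beta=\delta\bin+\delta\ain/D>0$ and $\dot\ell=-\tan\ain\,\delta\ain/D\le0$.
The function $\dot\beta$ solves a homogeneous linear first order equation, so it stays positive.
Since
\[
\dot\ell_\psi=-\frac{\tan^2\psi}{D^2\sin^2\beta}\,\dot\beta ,
\]
we have $\dot\ell<0$ at $\psi=\aex$.
There $\dot\ell+\tan\aex\,\delta\aex/D=0$ and $\delta\bex=\dot\beta+\delta\aex/D$.
Hence $\delta\aex>0$ and $\delta\bex>0$.
\end{proof}

\subsection*{Existence, uniqueness and nondegeneracy}

\begin{definition}[Chains]\label{D:chain}
A \emph{chain} with $k$ corners consists of times $t_1<\dots<t_k$ with sum zero and a bounded continuous curve $\gamma:\R\to\R^2$ which solves \eqref{E:ode} on each of the intervals $I_0,\dots,I_k$ into which the $t_j$ divide $\R$.
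We set
\[
p_j=(r_j,y_j):=\gamma(t_j),\qquad v_j^\pm:=\gamma'(t_j\pm),\qquad \kappa_j=(\kappa_j^r,\kappa_j^y):=v_j^--v_j^+ .
\]
The $t_j$ and $p_j$ determine the chain, so the chains form a manifold of dimension $3k-1$.
Boundedness means that $v_1^-=(r_1,0)$ and $v_k^+=(-r_k,0)$.
A chain is \emph{balanced} if all $r_j>0$, if $y_1<\dots<y_k$, and if it satisfies the $3k-1$ equations
\begin{equation}\label{E:bal}
|p_j|^2-1=0,\quad p_j^\perp\cdot\kappa_j=0\quad(1\le j\le k),\qquad
\bigl(|\gamma'|^2-r^2\bigr)\big|_{I_j}=0\quad(1\le j<k).
\end{equation}
\end{definition}

For a balanced chain $|v_j^\pm|=r_j$, and $p_j\cdot v_j^+<0<p_j\cdot v_j^-$ by convexity.
So $v_j^+$ is the mirror image of $v_j^-$ in the tangent line of the unit circle.
Writing $p_j=\pp(\beta_j)$, we see that $\psi$ jumps at $t_j$ from a positive value $\alpha_j$ to $-\alpha_j$.
As $\vartheta=0$ on $I_0$ and $\vartheta=\pi$ on $I_k$, the balanced chains correspond exactly to the numbers $b$ such that
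\begin{equation}\label{E:shoot}
(\beta_j,\alpha_j):=T^{j-1}(b,b)\ \text{ is defined for } j\le k,\qquad\text{and}\qquad \beta_k+\alpha_k=\pi .
\end{equation}

\begin{prop}[The balanced chains]\label{P:chain}
For each $k\ge2$ there is exactly one balanced chain $\mr\gamma$ with $k$ corners.
It satisfies $\mr\gamma(-t)=\refl\mr\gamma(t)$ and $0<\alpha_j<\pi/2$.
The differential at $\mr\gamma$ of the left sides of \eqref{E:bal} is invertible.
\end{prop}

\begin{proof}
Let $\Theta_j(b):=\beta_j+\alpha_j$ and $B_1:=(0,\pi/2)$.
For $j\ge2$ the function $\Theta_j$ is defined on $B_{j-1}$, and we let $B_j:=\{b\in B_{j-1}:\Theta_j(b)<\pi\}$.
If $\Theta_j(b)\le\pi$, then $\alpha_1,\dots,\alpha_j<\pi/2$ by \ref{L:billiard}\ref{i:ineq}, and hence $\Theta_j'(b)>0$ by \ref{L:billiard}\ref{i:pos}.
Also $\Theta_j\to0$ as $b\to0$, by \ref{L:billiard}\ref{i:ineq}.
By induction each $B_j$ is an interval with left endpoint $0$, and $\Theta_j-\pi$ has at most one zero, which is simple.
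This proves uniqueness, and uniqueness implies the symmetry.

For existence when $k=2$, note that the catenary leaving $\pp(b)$ with $\vartheta=2b$ has $y'=\sin b\sin2b$ and reaches its waist $\vartheta=\pi/2$ after time $\log\tan b$.
The height of the waist is thus $\cos b\,(2\sin^2b\,\log\tan b-1)$.
It vanishes for some $b\in(\pi/4,\pi/2)$, and then the arc is symmetric under $\refl$ and \eqref{E:shoot} holds.

Suppose now that $b_k$ solves \eqref{E:shoot} for some $k\ge2$.
Choose $j\le l\le j+1$ with $j+l=k+2$, so that $l\le k$.
By symmetry $\beta_j+\beta_l>\pi$ at $b_k$, and therefore $\beta_j+\beta_l=\pi$ at some smaller $b$.
For this $b$ either the $j$th corner lies at $y=0$, or the arc which follows it is symmetric under $\refl$.
The part of the trajectory in $y\le0$ and its mirror image form a balanced chain with $k+1$ corners.

For the last statement, suppose that for a chain near $\mr\gamma$ we know the polar angle $b$ of $p_1$ and all the left sides of \eqref{E:bal} except $p_k^\perp\cdot\kappa_k$.
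These $3k-1$ numbers determine the chain smoothly.
Indeed they give $p_1$ and $v_1^-$.
Given $p_j$ and $v_j^-$ with $j<k$, they give $|v_j^+|$ and $p_j^\perp\cdot v_j^+$, and hence $v_j^+$, because $p_j\cdot v_j^+<0$.
They then give $t_{j+1}-t_j$, $p_{j+1}$ and $v_{j+1}^-$, because the exit is transversal.
So these numbers are local coordinates.
When only $b$ varies, the remaining left side is $p_k^\perp\cdot\kappa_k=r_k(\cos\alpha_k+\cos\beta_k)$.
Its derivative at $\mr\gamma$ is $-r_k\sin\alpha_k\,\Theta_k'\neq0$.
\end{proof}

\begin{definition}[The configurations]
Let $\mr X(t+i\theta):=\rot_\theta\mr\gamma(t)$, extended to $t=\pm\infty$, and let $\Wcal_k$ be its image.
By uniqueness this is the balanced configuration called $\Wcal[0{:}k]$ in \cite{KZ}.
From now on $\alpha_j$ and $\beta_j$ refer to $\mr\gamma$, and so do all symbols which carry a ring.
\end{definition}

\begin{prop}[The configurations for large $k$]\label{P:large}
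Let $b=\beta_1$.
Then $\Wcal_k$ is the radial graph over $\Sph^2$ of the function $e^{\ell}$, and
\[
\cos b\le e^\ell\le1,\qquad \Bigl|\frac{d\ell}{d\beta}\Bigr|\le\tan b,\qquad \sin^2b\le\frac{3\pi}{2(k-1)} .
\]
\end{prop}

\begin{proof}
By \ref{L:billiard}\ref{i:pos} we have $|\psi|<\pi/2$ along $\mr\gamma$, so $\beta\in(0,\pi)$ is a parameter and \eqref{E:D} holds.
The function $N:=e^{2\ell}\cos\psi$ is continuous, and $N(\beta_j)=\cos\alpha_j$.
For $\beta\le\pi/2$, \eqref{E:D} and $\ell\le0$ give
\[
0\le N\frac{dN}{d\beta}=N^2\tan^2\psi\,\cot\beta\le(1-N^2)\cot\beta .
\]
So $N$ and $(1-N^2)\sin^2\beta$ are nondecreasing on $[b,\pi/2]$.
With the symmetry this shows that $N\ge\cos b$ on $[b,\pi-b]$ and that $\sin\alpha_j\ge\sin^2b$ for all $j$.
The first fact gives $e^\ell\ge\cos b$ and $|\psi|\le b$ on the annuli, and both are clear on the discs.
In particular $D\le3$ on $[b,\pi-b]$.
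On each of the $k-1$ arcs $\psi$ increases by $\alpha_j+\alpha_{j+1}\ge2\sin^2b$, and therefore $2(k-1)\sin^2b\le3\pi$.
\end{proof}

\section{The Half Scherk Surfaces}

\begin{definition}[The perforated plane]\label{D:Pi}
For $\rho\in(0,1)$ and $\zeta=s+i\varphi\in\CC$ let $z:=\rho\coth(\zeta/2)$, so that $e^\zeta=(z+\rho)/(z-\rho)$.
The set $\Pi_\rho:=\{\zeta:|z|\le1\}$ is the plane with a hole around each point of $2\pi i\Z$.
The coordinate $z$ identifies $\Pi_\rho/2\pi i\Z$ with the closed unit disc punctured at $\pm\rho$.
The punctures correspond to $s=\pm\infty$, and $z=0$ to $\zeta=i\pi$.
On the circle $z=e^{i\sigma}$ we write $\partial_\sigma$ and $\partial_\nu$ for the angular and radial derivatives in $z$.
\end{definition}

\begin{definition}[The model maps]
For $\alpha\in(0,\pi/2)$ define a harmonic map $S_{\alpha,\rho}=(S^1,S^2,S^3)$ on $\Pi_\rho$ by
\[
S_{\alpha,\rho}:=\Bigl(\sin\alpha\,\log\Bigl|\frac{z^2-\rho^2}{1-\rho^2z^2}\Bigr|,\ \cos\alpha\,\re(\zeta+\eta),\ \im(\zeta-\eta)\Bigr),
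\qquad \eta:=2\artanh(\rho z).
\]
When $\rho=\tan(\alpha/2)$ we write $S_\alpha$.
\end{definition}

\begin{lemma}[Properties of the model maps]\label{L:S}
The following hold for $S=S_{\alpha,\rho}$.
\begin{enumerate}
\item\label{i:bc} On $|z|=1$ we have $S^1=0$ and $\partial_\nu S^2=\partial_\nu S^3=0$.
\item\label{i:hopf} At $z=0$ we have $|S_s|^2-|S_\varphi|^2=\cos^2\alpha\,(1+\rho^2)^2-(1-\rho^2)^2$.
As a function of $\rho$ this has a simple zero at $\tan(\alpha/2)$.
\item\label{i:asy} As $s\to\pm\infty$, $S=S^\pm+O(e^{-|s|})$, where $S^\pm$ is $(\mp s\sin\alpha,\ s\cos\alpha,\ \varphi)$ plus a constant.
\item\label{i:emb} $S_\alpha$ is an injective conformal immersion of $\Pi_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the boundary of the hole around $2\pi in$ we have $\zeta-2\pi in=2\artanh(\rho/z)=\bar\eta$.
So $\im(\zeta+\eta)$ and $\re(\zeta-\eta)$ are constant there, and (i) follows from the Cauchy--Riemann equations.
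Differentiation gives
\[
2S_\zeta=\frac{1}{1-\rho^2z^2}\Bigl(-\sin\alpha\,\frac{1-\rho^4}{\rho}\,z,\ \ \cos\alpha\,(1+\rho^2)(1-z^2),\ \ -i(1-\rho^2)(1+z^2)\Bigr),
\]
which implies (ii) and (iii).
For $\rho=\tan(\alpha/2)$ this becomes
\begin{equation}\label{E:W}
2S_\zeta=\frac{1-\rho^2}{1-\rho^2z^2}\bigl(-2z,\ 1-z^2,\ -i(1+z^2)\bigr),
\end{equation}
so $S_\alpha$ is a conformal immersion.

The pair $(S^2,S^3)$ determines $u:=\zeta+\bar\eta$, and we show that $u$ is injective.
Extend $u$ continuously to $\CC$ by $2\zeta-2\pi in$ in the holes.
In the interior of $\Pi_\rho$ we have $|d\eta/d\zeta|=|z^2-\rho^2|/|1-\rho^2z^2|<1$.
Hence along any segment the component of $u$ in the direction of the segment has positive derivative, except at finitely many points.
\end{proof}

Formula \eqref{E:W} is the classical Weierstrass representation of Scherk's singly periodic surface.
The image of $S_\alpha$ is the half $x_1\le0$ of the surface
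\begin{equation}\label{E:scherk}
\sin^2\alpha\,\cosh\frac{x_1}{\sin\alpha}-\cos^2\alpha\,\cosh\frac{x_2}{\cos\alpha}+\cos x_3=0 .
\end{equation}

\section{The Harmonic Maps}

\subsection*{The construction of the maps}

We fix $k\ge2$ and a number $\mu>1$, as close to $1$ as needed in terms of $k$.

\begin{definition}[Function spaces and parameters]\label{D:par}
Let $\Acal$ be the Banach algebra of functions $\sum_{n\in\Z}a_ne^{in\sigma}$ with $\sum\mu^{|n|}|a_n|<\infty$.
Let $\Acal_{ev}$ and $\Acal_{odd}$ consist of its real even and its real odd elements.
Let $\Hcal$ be the Banach space of harmonic maps
\[
h(z)=\sum_{n\ge1}\bigl(a_n\re z^n+c_n\im z^n\,\ee\bigr),\qquad a_n\in\R^2,\quad c_n\in\R,\quad \sum_{n\ge1} n\mu^n(|a_n|+|c_n|)<\infty .
\]
Equivalently $h=(f_1(z)+f_2(\bar z),\ \re f_3(z))$, for unique power series $f_1,f_2,f_3$ with real coefficients and no constant term.
A \emph{parameter} is a triple $x=(\gamma,(\rho_j),(h_j))$, where $\gamma$ is a chain with $k$ corners, and $\rho_j\in(0,1)$ and $h_j\in\Hcal$ for $1\le j\le k$.
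\end{definition}

\begin{definition}[The central parameter]
Let $F_j(x_1,x_2,x_3):=\mr r_j(x_1\mr p_j+x_2\mr p_j^\perp+x_3\ee)$, a similarity of $\R^3$.
For $\rho$ near $\mr\rho_j:=\tan(\alpha_j/2)$ let
\[
h_j[\rho]:=F_j\bigl(-\sin\alpha_j\log|1-\rho^2z^2|,\ \cos\alpha_j\re\eta,\ -\im\eta\bigr)\in\Hcal .
\]
We set $\mr x:=(\mr\gamma,(\mr\rho_j),(h_j[\mr\rho_j]))$.
We also fix $L$ with $\mr\rho_j\coth(L/2)<1$ for all $j$, so that the holes lie in $|s|<L$.
\end{definition}

Since $\mr v_j^\pm=F_j(\mp\sin\alpha_j,\cos\alpha_j,0)$, we have
\begin{equation}\label{E:FS}
F_jS_{\alpha_j,\rho}=\mr v_j^-\log|z+\rho|-\mr v_j^+\log|z-\rho|+\mr r_j\varphi\,\ee+h_j[\rho].
\end{equation}
In what follows $x$ is close to $\mr x$ and $|\tau|$ is small.
The next function replaces a corner of a chain by a row of logarithmic poles.

\begin{lemma}[Removing a corner]\label{L:Gamma}
For $s\ne0$ let
\[
\Gamma_\tau(\zeta):=\sum_{n\in\Z\setminus\{0\}}\frac{e^{-|n+\tau||s|+in\varphi}}{2|n+\tau|},\qquad
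\Lambda_\tau:=\Gamma_\tau-\frac{\sinh\tau|s|}{2\tau},\qquad \Lambda_0:=\Gamma_0-\frac{|s|}2 .
\]
Then $\Lambda_\tau(\zeta)$ extends to a real-analytic function of $(\tau,\zeta)$ for $\zeta\notin2\pi i\Z$, and $e^{i\tau\varphi}\Lambda_\tau$ is harmonic.
Moreover $\Lambda_0=\frac12\log|z^2-\rho^2|-\log2\rho$.
\end{lemma}

\begin{proof}
Summing geometric series we find, for $s>0$,
\[
d(e^{i\tau\varphi}\Lambda_\tau)=-\tfrac14\bigl(e^{\tau\zeta}\coth(\zeta/2)\,d\zeta+e^{-\tau\bar\zeta}\coth(\bar\zeta/2)\,d\bar\zeta\,\bigr).
\]
The right side is a harmonic form on $\CC\setminus2\pi i\Z$, analytic in $\tau$ and invariant under $\zeta\mapsto-\bar\zeta$.
Its primitive thus continues across $s=0$ as an even function of $s$, and $e^{i\tau\varphi}\Lambda_\tau$ is even too.
Finally $\Gamma_0=-\log|1-e^{-\zeta}|$ for $s>0$, so $\Lambda_0=-\log|2\sinh(\zeta/2)|$, which is the stated function.
\end{proof}

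\begin{definition}[The harmonic maps]\label{D:X}
With $\rho=\rho_j$ and with $f_1,f_2,f_3$ the power series of $h_j$, let
\[
V_j(\zeta):=\Bigl(\kappa_j^r\,\Gamma_\tau+e^{\tau s}\bigl(f_1(z)-f_1(\rho)\bigr)+e^{-\tau s}\bigl(f_2(\bar z)-f_2(-\rho)\bigr),\ \ \kappa_j^y\,\Gamma_0+\re f_3(z)\Bigr).
\]
For $\tau>0$, and for $w=t+i\theta$ such that $\zeta_j:=(w-t_j)/\tau\in\Pi_{\rho_j}$ for all $j$, we define
\begin{equation}\label{E:X}
X(w):=\rot_\theta U(w),\qquad U(w):=\gamma(t)+\tau\sum_{j=1}^kV_j(\zeta_j).
\end{equation}
When $\tau=1/m$, let $\Omega$ be the set of these $w$ modulo $2\pi i$, together with the two \emph{poles} $t=\pm\infty$.
It is the Riemann sphere with $km$ holes.
\end{definition}

We need two other ways of writing these formulas.
First, for $\pm s\ge L$ let $q:=e^{\mp\zeta}$, so that $z=\pm\rho(1+q)/(1-q)$.
Then
\begin{equation}\label{E:q}
V_j=\bigl(e^{\tau s}P_1(q)+e^{-\tau s}P_2(\bar q),\ \re P_3(q)\bigr),
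\end{equation}
where $P_3:=-\kappa_j^y\log(1-q)+f_3(z)$ and
\[
P_1:=\kappa_j^r\sum_{n\ge1}\frac{q^n}{2(n\mp\tau)}+f_1(z)-f_1(\rho),\qquad
P_2:=\kappa_j^r\sum_{n\ge1}\frac{q^n}{2(n\pm\tau)}+f_2(z)-f_2(-\rho).
\]
These functions are holomorphic on a fixed neighborhood of $|q|\le e^{-L}$ and depend smoothly on $(\tau,x)$.
Note that $P_1(0)=0$ for the upper sign and $P_2(0)=0$ for the lower sign.

Second, let $\gamma_j$ be the solution of \eqref{E:ode} with $\gamma_j(t_j)=p_j$ and $\gamma_j'(t_j)=\frac12(v_j^-+v_j^+)$.
On $I_{j-1}\cup I_j$ we have $\gamma=\gamma_j-\frac12(\kappa_j^r\sinh|t-t_j|,\ \kappa_j^y|t-t_j|)$.
Hence $U(t_j+\tau\zeta)=p_j+\tau W_j(\zeta)$ there, with
\begin{equation}\label{E:Wj}
W_j(\zeta):=\frac{\gamma_j(t_j+\tau s)-p_j}{\tau}+\widetilde V_j(\zeta)+\sum_{l\ne j}V_l\Bigl(\zeta+\frac{t_j-t_l}{\tau}\Bigr),
\end{equation}
where $\widetilde V_j$ is $V_j$ with $\Gamma_\tau,\Gamma_0$ replaced by $\Lambda_\tau,\Lambda_0$.

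\begin{lemma}[Properties of $X$]\label{L:X}
For $\tau=1/m$ the map $X$ is harmonic on $\Omega$ and smooth up to $\partial\Omega$.
It satisfies $X(w+2\pi i\tau)=\rot_{2\pi\tau}X(w)$ and $X(\bar w)=\overline{X(w)}$.
\end{lemma}

\begin{proof}
As $\theta=\tau\varphi$, the rotation $\rot_\theta$ turns the factors $e^{\tau s}$ and $e^{-\tau s}$ into $e^{\tau\zeta}$ and $e^{-\tau\bar\zeta}$.
So every term of $X$ is harmonic away from the circles $t=t_j$.
Across these circles we use \eqref{E:Wj} and \ref{L:Gamma}.
By \eqref{E:q}, $X$ is bounded, so it is harmonic at the poles.
The rest is clear from the formula.
\end{proof}

\subsection*{The equations}

We regard $W_j$ as a function of $z=\rho_j\coth(\zeta/2)$.
On the circle $|z|=1$, with $U=p_j+\tau W_j$, we set
\[
A_j:=\partial_\nu W_j+(\partial_\nu\varphi)JU=\tau^{-1}\rot_{-\theta}\,\partial_\nu X,\qquad
A_j^\top:=A_j-\frac{A_j\cdot p_j}{U\cdot p_j}\,U .
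\]

\begin{definition}[The equations]\label{D:F}
Let $\Fcal(\tau,x)$ be the list of the following quantities, where $1\le j\le k$ in (a), (b), (c) and $1\le j<k$ in (d).
\begin{enumerate}[label={(\alph*)}]
\item The number $|U|^2-1$ at $z=1$.
\item The functions $U\cdot\partial_\sigma W_j$, $\ \ee\cdot A_j^\top$ and $p_j^\perp\cdot A_j^\top$ on $|z|=1$.
\item The number $|X_t|^2-|X_\theta|^2$ at $w=t_j+i\pi\tau$.
\item The number $|X_t|^2-|X_\theta|^2$ at $w=\frac12(t_j+t_{j+1})$.
\end{enumerate}
Since $U(\bar w)=\overline{U(w)}$, the first two functions in (b) are odd in $\sigma$ and the third is even.
\end{definition}

\begin{lemma}[Conformality]\label{L:hopf}
Let $\tau=1/m$.
Then $\Fcal(\tau,x)=0$ if and only if $X$ is weakly conformal and satisfies $|X|=1$ and $\partial_\nu X\parallel X$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Since $A_j^\top\perp p_j$, the vanishing of (a) and (b) is equivalent to the boundary conditions on one hole of each ring, and by \ref{L:X} on all of them.
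Conformality implies that (c) and (d) vanish.
It remains to prove conformality when $\Fcal=0$.

Let $\Phi:=4X_w\cdot X_w=|X_t|^2-|X_\theta|^2-2iX_t\cdot X_\theta$.
The quadratic differential $\Phi\,dw^2$ is holomorphic on $\Omega$.
It is real along $\partial\Omega$, because $\partial_\nu X\cdot\partial_\sigma X=0$ there.
It therefore extends to the double of $\Omega$, which has genus $km-1$.
If it is not identically zero it has $4km-8$ zeros on the double, and so at most $2km-4$ in the interior of $\Omega$, counted with multiplicity.

By \ref{L:X}, $\Phi$ has period $2\pi i\tau$ and is real where $\theta\in\pi\tau\Z$.
So (c) and (d) provide $(2k-1)m$ interior zeros.
Near a pole, in the coordinate $u=e^{\pm w}$, the function $\Phi=4u^2X_u\cdot X_u$ is a power series in $u^m$ without constant term.
So $\Phi\,dw^2$ vanishes to order at least $m-2$ at each pole.
This makes at least $2km-4+m$ zeros in all, and we conclude that $\Phi\equiv0$.
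\end{proof}

\section{The Linearized Equation}

\subsection*{The equations at $\tau=0$}

\begin{lemma}[Smooth extension]\label{L:smooth}
The map $\Fcal$ extends smoothly to a neighborhood of $(0,\mr x)$, with {\rm(b)} taking values in $\Acal_{odd}\times\Acal_{odd}\times\Acal_{ev}$.
The map $(\tau,x)\mapsto W_j$ also extends smoothly, with values in $C^n(Q)$, for any $n$ and any compact $Q\subset\{|z|\le1\}\setminus\{\pm\mr\rho_j\}$.
At $\tau=0$ the map $W_j+r_j\varphi\,\ee$ differs by a constant in $\R^2$ from
\begin{equation}\label{E:Y}
Y_j:=v_j^-\log|z+\rho_j|-v_j^+\log|z-\rho_j|+r_j\varphi\,\ee+h_j ,
\end{equation}
and $\Fcal(0,x)$ consists of the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item $|p_j|^2-1$.
\item $p_j\cdot\partial_\sigma Y_j$, $\ \ee\cdot\partial_\nu Y_j$ and $p_j^\perp\cdot\partial_\nu Y_j$.
\item $|\partial_sY_j|^2-|\partial_\varphi Y_j|^2$ at $z=0$.
\item $(|\gamma'|^2-r^2)|_{I_j}$.
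\end{enumerate}
\end{lemma}

\begin{proof}
The first term of \eqref{E:Wj} is real-analytic in all its variables, including $\tau$ at $0$.
The same holds for the coefficients in the second term, by \ref{L:Gamma}.
We write the term of index $l\ne j$ in the form \eqref{E:q}.
Its exponentials are then $e^{\pm(t_j-t_l+\tau s)}$, and $q$ is $e^{-\zeta}$ or $e^{\zeta}$ times $\epsilon_{jl}:=e^{-|t_j-t_l|/\tau}$.
We set $\epsilon_{jl}:=0$ for $\tau\le0$, which makes $\epsilon_{jl}$ a smooth function of $(\tau,x)$.
This extends $W_j$ smoothly with values in $C^n(Q)$.

On $|z|=1$, the components of $W_j$, $\partial_\sigma W_j$ and $A_j$ are polynomials in three kinds of functions and their conjugates.
The first kind are explicit real-analytic functions of $\sigma$ and of the finitely many variables $\tau,\gamma,\rho_l,\epsilon_{jl}$.
By Cauchy's estimates these are smooth maps into $\Acal$ when $\mu$ is close to $1$.
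The second kind are the boundary values of $f$ and $f'$, for $f$ one of the power series of $h_j$.
These are bounded linear functions of $h_j$.
The third kind are $f\circ u$ and $f'\circ u$, where $f$ is one of the power series of some $h_l$, and $u$ is $\pm\rho_l$ or $\pm\rho_l(1+q)/(1-q)$.
Here $u$ has norm less than $1$ in $\Acal$, so these are convergent power series in $u$ and depend smoothly on $(f,u)$.
As $U\cdot p_j$ is close to $1$ in $\Acal$, we conclude that (a) and (b) are smooth.

Quantity (c) equals $|\partial_sW_j|^2-|\partial_\varphi W_j+JU|^2$ at $z=0$.
Quantity (d) equals
\[
\Bigl|\gamma'+\sum_l\partial_sV_l\Bigr|^2-\Bigl|JU+\sum_l\partial_\varphi V_l\Bigr|^2
\]
at the midpoint of $I_j$.
We extend it by \eqref{E:q} as before.
Every term of $\partial_sV_l$ and $\partial_\varphi V_l$ carries a factor $\tau$, $q$ or $\bar q$, and so vanishes at $\tau=0$.

Finally let $\tau=0$ in \eqref{E:Wj}.
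The terms with $l\neq j$ become constants, and up to a constant the others add up to $\frac12(v_j^-+v_j^+)s+\kappa_j\Lambda_0+h_j$.
With $s=\log|z+\rho_j|-\log|z-\rho_j|$ and \ref{L:Gamma} this gives \eqref{E:Y}.
Since $U=p_j$ and $JU=r_j\ee$ at $\tau=0$, the list follows.
\end{proof}

\subsection*{The solution of the equations}

\begin{prop}[The linearized equation]\label{P:lin}
We have $\Fcal(0,\mr x)=0$, and $\partial_x\Fcal(0,\mr x)$ is an isomorphism.
\end{prop}

\begin{proof}
On $|z|=1$ the functions $\partial_\nu\log|z\pm\rho_j|$ have mean $1$, and $\partial_\nu h_j$ has mean $0$.
So the mean of $p_j^\perp\cdot\partial_\nu Y_j$ is $p_j^\perp\cdot\kappa_j$.
These means, together with (a) and (d), are exactly the left sides of \eqref{E:bal}.
They involve only $\gamma$, they vanish at $\mr\gamma$, and their differential is invertible by \ref{P:chain}.
It therefore suffices to fix $\gamma=\mr\gamma$ and to treat the remaining equations as functions of $(\rho_j,h_j)$, for each $j$ separately.

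The rest of (b) is affine in $h_j$.
In the notation of \ref{D:par} its linear part is
\[
h\ \longmapsto\ \Bigl(-\sum n\,(\mr p_j\cdot a_n)\sin n\sigma,\ \ \sum n\,c_n\sin n\sigma,\ \ \sum n\,(\mr p_j^\perp\cdot a_n)\cos n\sigma\Bigr).
\]
This is an isomorphism from $\Hcal$ onto the triples in $\Acal_{odd}\times\Acal_{odd}\times\Acal_{ev}$ of mean zero.
By \eqref{E:FS} and \ref{L:S}\ref{i:bc}, (b) vanishes along the curve $h_j=h_j[\rho_j]$, on which $Y_j=F_jS_{\alpha_j,\rho_j}$.
Along this curve the last equation (c) has a simple zero at $\mr\rho_j$, by \ref{L:S}\ref{i:hopf}.
\end{proof}

\begin{cor}[The solutions]\label{C:sol}
For large $m$ and $\tau=1/m$ there is a parameter $x=\mr x+O(\tau)$ for which $X:\Omega\to\R^3$ is harmonic and weakly conformal, and satisfies $|X|=1$ and $\partial_\nu X\parallel X$ on $\partial\Omega$.
Besides the symmetries in \ref{L:X} it satisfies $X(-\bar w)=\refl X(w)$.
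\end{cor}

\begin{proof}
By the implicit function theorem, for small $\tau$ the equation $\Fcal(\tau,x)=0$ has exactly one solution in a fixed neighborhood of $\mr x$, and this solution is smooth in $\tau$.
Now apply \ref{L:X} and \ref{L:hopf}.
By inspection of \ref{D:X}, $\refl X(-\bar w)$ is the map which belongs to the parameter
\[
\bigl(\refl\gamma(-t),\ (\rho_{k+1-j}),\ (\refl h_{k+1-j}(-\bar z))\bigr).
\]
This involution of the parameters is continuous and fixes $\mr x$, and by \ref{L:hopf} it takes solutions to solutions.
By uniqueness it fixes $x$.
\end{proof}

\section{The Initial Surfaces}

\subsection*{The shape of the solutions}

From now on $X$ is as in \ref{C:sol} and $m$ is large.
At a point $w$ we let $t_j$ be the corner time nearest to $t$.
We write $\zeta=s+i\varphi$ for $\zeta_j$, and $S$ for the Scherk map $S_\alpha$ with $\alpha=2\arctan\rho_j=\alpha_j+O(\tau)$, which is defined on $\Pi_{\rho_j}$.
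A bound $O(\cdot)$ on a function of $\zeta$ is meant to hold also for each derivative with respect to $s$ and $\varphi$.
We give $\Omega$ the round metric $\sech^2t\,|dw|^2$, with connection $\nabla$, and we set
\[
d:=m\min\{1,|t-t_1|,\dots,|t-t_k|\}.
\]

\begin{prop}[Expansions]\label{P:exp}
There are angles $\wh\beta_j=\beta_j+O(\tau)$, and on each of $I_0,\dots,I_k$ a solution $\wh\gamma$ of \eqref{E:ode}, such that the following hold.
The map $K:=\rot_\theta\wh\gamma$ parametrizes conformally a catenoidal annulus or a flat disc, and differs by $O(\tau)$ in every $C^n$ norm from the corresponding piece of $\mr X$, extended analytically.
Moreover:
\begin{enumerate}
\item\label{i:core} On any fixed bounded range of $s$, $\ U=\pp(\wh\beta_j)+\tau F_j(S^1,S^2,S^3-\varphi)+O(\tau^2)$.
\item\label{i:wing} For $\pm s\ge L$, $\ U=\wh\gamma(t)+\tau F_j(S-S^\pm)+O(\tau^2e^{-\lambda|s|})$.
\item\label{i:pole} On the discs $t\le t_1-2$ and $t\ge t_k+2$, $\ |\nabla^n(X-K)|\le C_n\tau^2e^{-\lambda m}$.
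\end{enumerate}
In particular $|X-\mr X|\le C\tau$ and $|\nabla X|\le C$ on $\Omega$.
\end{prop}

\begin{proof}
By \ref{L:smooth}, \eqref{E:FS} and $x=\mr x+O(\tau)$, (i) holds with some point $\wh p=\mr p_j+O(\tau)$ of $\R^2$ in place of $\pp(\wh\beta_j)$.
On $\partial\Omega$ we have $|U|=1$ and $S^1=0$, so $|\wh p\,|=1+O(\tau^2)$.
Let $\wh\beta_j$ be the polar angle of $U(t_j+i\pi\tau)$.
As $S^2=0$ at that point, $\wh p=\pp(\wh\beta_j)+O(\tau^2)$.
This proves (i).

On each of the intervals let $\tilde\gamma=(\tilde r,\tilde y)$ be the result of setting $q=0$ in \eqref{E:q} for every term of \eqref{E:X}.
It is a bounded solution of \eqref{E:ode}, and $\tilde\gamma=\gamma+O(\tau)$.
Each difference $P_a(q)-P_a(0)$ is within $O(\tau|q|)$ of its value at $(0,\mr x)$, and $|e^{\pm\tau s}-1|\le\tau|s|e^{\tau|s|}$.
At $(0,\mr x)$ the decaying part of $V_j$ is the decaying part of $Y_j$.
Hence
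\[
V_j-V_j|_{q=0}=F_j(S-S^\pm)+O(\tau e^{-\lambda|s|}).
\]
For $l\ne j$ we have $|\re\zeta_l|\ge\max\{|s|,m/C\}$, so $V_l-V_l|_{q=0}=O(\tau e^{-\lambda|s|})$.
This proves (ii) with $\tilde\gamma$ in place of $\wh\gamma$.

On $I_0$ and $I_k$ we take $\wh\gamma:=\tilde\gamma$, which gives flat discs.
On a bounded interval let $s_*\ge m/C$ be the largest value of $|s|$, attained at the midpoint.
There $U-\tilde\gamma=O(\tau e^{-s_*})$ by \eqref{E:q}, so the conformality of $X$ gives $|\tilde\gamma'|^2-\tilde r^2=O(e^{-s_*})$.
As $\tilde y'$ is bounded away from zero, changing it by $O(e^{-s_*})$ makes this constant vanish.
We do so keeping $\tilde y$ fixed at the midpoint, and call the result $\wh\gamma$.
Since $e^{-s_*}\le C\tau^2e^{-\lambda s_*}$, (ii) still holds.

On the discs $t\le t_1-1$ and $t\ge t_k+1$ the map $X-K$ is harmonic, and by (ii) it is bounded by $C\tau^2e^{-\lambda m}$.
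This gives (iii).
\end{proof}

\begin{definition}[The initial surface]\label{D:ini}
Fix an even cut-off function $\chi$ which equals $1$ near $0$ and has small support.
Let
\[
\wh X:=
\begin{cases}
\exp(\tau\mr r_jS^1)\ \rot_{\tau S^3}\ \pp\bigl(\wh\beta_j+\tau\mr r_jS^2\bigr)&\text{for }|s|\le L,\\[2pt]
K+\tau\,\chi(t-t_j)\,\rot_\theta F_j(S-S^\pm)&\text{for }\pm s\ge L+1,
\end{cases}
\]
and interpolate between the two formulas with a fixed cut-off function of $|s|$.
The \emph{initial surface} is $\wh M:=\wh X(\Omega)$.
\end{definition}

Thus near each circle $\wh M$ is a half Scherk surface drawn in spherical coordinates, and its wings decay to exact catenoidal annuli and discs.
By \ref{L:S}\ref{i:bc}, $\wh X$ meets $\Sph^2$ orthogonally along $\partial\Omega$.
By \ref{P:exp} and Taylor's formula,
\begin{equation}\label{E:close}
|\nabla^n(\wh X-X)|\le C_n\,m^{n-2}e^{-\lambda d}\qquad\text{for all } n\ge0 .
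\end{equation}

\subsection*{Graphs over the initial surfaces}

\begin{lemma}[Embeddedness and graphs]\label{L:graph}
Let $\wh X:\Omega\to\R^3$ be any smooth maps, one for each $m$, which satisfy \eqref{E:close}.
The following hold for large $m$.
\begin{enumerate}
\item\label{i:embX} $\wh X$ is an embedding. In particular $X$ is an embedding.
\item\label{i:gr} If $\wh X$ meets $\Sph^2$ orthogonally along $\partial\Omega$, then $X(\Omega)$ is the normal graph in $g_A$ over $\wh X(\Omega)$ of a function $\tilde v$ with $|\nabla^n\tilde v|\le C_n\,m^{n-2}e^{-\lambda d}$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any points $w_m\in\Omega$, and dilate the domain about $w_m$ and the target about $\wh X(w_m)$ by the factor $m$.
By \ref{P:exp} and \eqref{E:close}, a subsequence of the dilated maps converges smoothly on bounded sets.
Up to similarities the limit is some $S_{\alpha_j}$ if $d(w_m)$ stays bounded, and it is an injective linear map if $d(w_m)\to\infty$.
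By \ref{L:S}\ref{i:emb} it is always an injective immersion.
So for each $C$ and for large $m$, $\wh X$ is an immersion which is injective on all balls of radius $C\tau$.
On the other hand $\mr X$ is bi-Lipschitz, by \eqref{E:polar} and \ref{P:large}, and $|\wh X-\mr X|\le C\tau$.
Two points with the same image are therefore at distance $O(\tau)$.
This proves (i).

For (ii) let $E(w,v)$ be the point at signed distance $v$ along the $g_A$-geodesic normal to $\wh X$ at $w$.
After dilation by $m$, the compactness just shown gives uniform bounds near $v=0$ for all derivatives of $E$ and of its local inverses.
Since $\Sph^2$ is totally geodesic for $g_A$, $E$ maps $\partial\Omega\times\R$ into $\Sph^2$.
Also $X(\Omega)\subset\B^3$, because $|X|^2$ is subharmonic.
Applying the local inverses to $X(w)$ and to $\wh X(w)=E(w,0)$, we obtain $X(w)=E(\Psi(w),v(w))$.
Here $\Psi:\Omega\to\Omega$ preserves $\partial\Omega$, and both $v$ and $\Psi-\mathrm{id}$ (in local coordinates) obey the bound in \eqref{E:close}.
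So $\Psi$ is a diffeomorphism, and we take $\tilde v:=v\circ\Psi^{-1}$.
\end{proof}

The graph statement in \cite{KZ} refers to a particular family of initial surfaces $M[\xi]$, defined for large $k$ in \cite[Sections 3 and 5]{KZ}.
The next lemma serves only to recover that wording, and it uses only the definition of the family.
We rotate $M[\xi]$ by $\rot_{\pi/m}$, because \eqref{E:scherk} differs from the Scherk surface of \cite{KZ} by half a period.
In our notation $M[\xi]$, with $\xi=(\underline\sigma,\underline\varphi)$, is built as follows.
\begin{enumerate}[label={(\Alph*)}]
\item The vector $\underline\sigma$ selects the symmetric stack of discs and catenoidal annuli whose two angles with $\Sph^2$ at the $j$th circle have ratio $e^{\sigma_j}$.
Subtracting the entries of $\underline\varphi$ from these angles gives angles $\alpha_j^\pm$.
\item Take the half Scherk surface whose angle $\alpha$ is one of $\alpha_j^\pm$, and turn one wing so that the wings have the angles $\alpha_j^\pm$.
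On the asymptotic plane of each wing mark the line with cross-section $a\mathbf u+c(\alpha)\nn$.
Here $\mathbf u$ and $\nn$ are the direction and the normal of the wing, $c(\alpha)$ is the offset of the plane, and the constant $a$ is larger than $|c'|$.
Scale by $\tau$ times the radius of the $j$th circle, wrap around that circle, and adjust the boundary to meet $\Sph^2$ orthogonally.
The marked lines become circles, called \emph{pivots}.
\item Span the pivots by catenoidal annuli and discs close to those in (A).
Beyond its pivot, after a transition of width $O(\tau)$, replace each wing by a normal graph over the adjacent annulus or disc.
The graphing function is, in conformal coordinates, the scaled height of the Scherk wing over its asymptotic plane, cut off at a small fixed distance from the circle.
\end{enumerate}

\begin{lemma}[The initial surfaces of Kapouleas and Zou]\label{L:KZ}
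There is $\xi_0$ with $|\xi_0|\le C\tau$ such that $M[\xi_0]$ has a parametrization by $\Omega$ which satisfies \eqref{E:close}.
\end{lemma}

\begin{proof}
Since $\partial\bex/\partial\ain>0$ by \ref{L:billiard}\ref{i:pos}, the circles with polar angles $\wh\beta_j$ are spanned by a stack whose angles are $\alpha_j+O(\tau)$.
We let $\underline\sigma=O(\tau)$ select this stack.

Dilate the meridian plane about $\pp(\wh\beta_j)$ by $1/(\tau\sin\wh\beta_j)$.
Comparing \ref{P:exp}\ref{i:core} with \ref{P:exp}\ref{i:wing}, we see that the two adjacent arcs of $\wh\gamma$ become $O(\tau)$-close on bounded sets to the asymptotic lines of the Scherk surface of angle $\alpha_j$.
Regard the signed distances of the two pivots from these arcs as functions of $(\alpha_j^-,\alpha_j^+)$.
With a suitable orientation of $\nn$, and up to an error $O(\tau)$ in $C^1$, they are
\[
a\sin(\alpha_j^\pm-\alpha_j)+c(\alpha)\cos(\alpha_j^\pm-\alpha_j)-c(\alpha_j).
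\]
This pair vanishes at $(\alpha_j,\alpha_j)$, and its differential there is invertible because $a>|c'|$.
So there are locally unique $\alpha_j^\pm=\alpha_j+O(\tau)$ which put the pivots exactly on $\wh\gamma$.
This determines $\underline\varphi=O(\tau)$, and hence $\xi_0$, which inherits the symmetry under $\refl$ from $X$.
The annuli and discs in (C) now lie on the images of $K$.

After dilation, and on a bounded part of the Scherk surface, the modifications in (B) and (C) depend smoothly on $\tau$, on $\alpha_j^+-\alpha_j^-$, and on the angles between the wings and the annuli at the pivots.
They are trivial when these quantities vanish, and all of these are $O(\tau)$.
So for bounded $s$ the surface $M[\xi_0]$ has a parametrization with the expansion \ref{P:exp}\ref{i:core}.

On a wing write $S(\zeta)=S^\pm(\zeta^*)+f(\zeta^*)\nn$, so that $\zeta^*-\zeta$ and $f$ are $O(e^{-|s|})$.
Send $w$ to the point of $M[\xi_0]$ which lies over $K(t_j+\tau\zeta^*)$.
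Its height is $\tau\mr r_jf(\zeta^*)+O(\tau^2e^{-\lambda|s|})$, because the angle, the radius and the origin of $s$ used in (C) differ from ours by $O(\tau)$, and the cut-off occurs where $|s|\ge m/C$.
Since $dK=\rot_\theta F_j\,dS^\pm+O(\tau|s|)$, Taylor's formula gives the expansion \ref{P:exp}\ref{i:wing}.
Finally we patch these parametrizations to each other and to $K$ by cut-off functions, in local coordinates on $M[\xi_0]$.
\end{proof}

\section{The Main Results}

\begin{theorem}\label{T:main}
For each $k\ge2$ and each $m$ sufficiently large depending on $k$, there is a smooth, compact, connected, properly embedded, two-sided FBMS $\Mmin_{k,m}\subset\B^3$ with the following properties.
\begin{enumerate}
\item It is invariant under $\Grp$, and has genus zero and $km$ boundary components.
Exactly $m$ of these lie within distance $C/m$ of each of the $k$ circles of $\Wcal_k\cap\Sph^2$.
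\item It is the normal graph in $g_A$ of a function $\tilde v$ over the smooth embedded surface $\wh M$ of \ref{D:ini}, and $|\nabla^n\tilde v|\le C_n\,m^{n-2}e^{-\lambda d}$ for all $n\ge0$.
For large $k$ the same holds over an initial surface $M[\xi_0]$ of \cite{KZ} with $|\xi_0|\le C/m$, and then $\|\tilde v\|_2\le C/m$ in the norm of \cite[Section 6]{KZ}.
\item Its Hausdorff distance from $\Wcal_k$ is at most $C/m$.
As $m\to\infty$ it converges to $\Wcal_k$ as a varifold, and in every $C^n$ norm on compact subsets of the open ball.
\item The Hausdorff distance of $\Wcal_k$ from $\Sph^2$ is at most $3\pi/(2k-2)$, and $\lim_{k\to\infty}\lim_{m\to\infty}\Mmin_{k,m}=\Sph^2$ as varifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Mmin_{k,m}:=X(\Omega)$ with $X$ as in \ref{C:sol}.
By \ref{L:graph}\ref{i:embX}, $X$ is a conformal harmonic embedding, so its image is a minimal surface.
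The boundary conditions in \ref{C:sol} say that it meets $\Sph^2$ orthogonally along its boundary, and $|X|<1$ in the interior by the maximum principle.
It is two-sided because $\Omega$ is orientable.
Item (i) follows from \ref{L:X}, \ref{C:sol} and \ref{P:exp}.

The graph statements in (ii) follow from \ref{L:graph}, \eqref{E:close} and \ref{L:KZ}.
For the norm, take $\lambda$ to be the decay rate fixed in \cite{KZ}.
The Scherk pieces of $M[\xi_0]$ end at $d=\delta m+O(1)$, for a small constant $\delta$.
The inequality $\|\tilde v\|_2\le C/m$ holds as soon as the local $C^3$ norms of $\tilde v$ in the dilated metric are $O(\tau^2e^{-\lambda d})$ on these pieces, and its undilated $C^3$ norm is $O(m^9e^{-\lambda\delta m})$ elsewhere.
Both follow from our estimate.

The holes of $\Omega$ have diameter $O(\tau)$ and $|X-\mr X|\le C\tau$, which gives the Hausdorff bound in (iii).
For each $\varepsilon>0$, by \ref{P:exp}, $X\to\mr X$ smoothly outside the bands $|t-\mr t_j|<\varepsilon$.
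The images of these bands lie within $C(\varepsilon+\tau)$ of $\Sph^2$, and they have area at most $C\varepsilon$ because $|\nabla X|\le C$.
This proves (iii).

By \ref{P:large}, $\Wcal_k$ is the radial graph of a function which is within $1-\cos b\le\sin^2b\le3\pi/(2k-2)$ of $1$, and whose gradient tends uniformly to zero as $k\to\infty$.
Together with (iii) this proves (iv).
\end{proof}

\end{document}
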